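\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\KP}{\mathcal{P}}
\newcommand{\XD}{X_{\D}}
\newcommand{\YD}{Y_{\D}}
\newcommand{\BD}{B_{\D}}
\newcommand{\ZD}{Z_{\D}}
\newcommand{\TD}{T_{\D}}
\newcommand{\SD}{\Sigma_{\D}}
\newcommand{\hX}{\hat{X}_{\D}}
\newcommand{\hY}{\hat{Y}_{\D}}
\newcommand{\hB}{\hat{B}_{\D}}
\DeclareMathOperator{\Ad}{Ad}
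\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Algebraic integrability of Gelfand-Zeitlin fields]{Algebraic Integrability of Gelfand-Zeitlin fields on all of $\fgl(n)$ and $\fso(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colarusso and Evens integrated the Gelfand-Zeitlin vector fields to algebraic group actions on \'etale covers of strata of the strongly regular set in $\fgl(n,\C)$. We extend their theorem to all elements of $\fgl(n,\C)$ and $\fso(n,\C)$, using coarser strata and smaller covers. We prove a converse: every algebraic integration over the strongly regular set factors through one of our covers. For $\fso(n,\C)$ we determine which fibres of the moment map contain strongly regular elements, and count the strongly regular orbits in each. For $\fgl(n,\C)$ we count the irreducible components of every fibre and show that the covers are irreducible.
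\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Kostant and Wallach \cite{KW1,KW2} showed that the Hamiltonian vector fields of the Gelfand-Zeitlin functions on $\fg=\fgl(n,\C)$ are complete. Their flows define a holomorphic action of a group $A\cong\C^d$, where $2d$ is the dimension of a regular adjoint orbit. Colarusso \cite{Col2} constructed the corresponding action on $\fg=\fso(n,\C)$. The elements with $d$-dimensional $A$-orbits are called strongly regular, and form an open set $\fg_{sreg}$.

The action of $A$ is not algebraic, and one would like an algebraic group with the same orbits. For $\fgl(n)$, Kostant and Wallach found such a group acting on a cover of a set of generic matrices. Colarusso and Evens \cite{CE1} divided $\fgl(n)_{sreg}$ into strata according to the Jordan types of all $n$ upper left corners. They constructed a smooth irreducible \'etale cover of each stratum, on which the vector fields integrate to a free action of a connected abelian algebraic group. In this paper we remove the hypothesis of strong regularity, include the orthogonal case, and determine exactly which strata and covers are needed over $\fg_{sreg}$.

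To state the results, let $\fg$ be $\fgl(n)$ or $\fso(n)$, and let $G_i$ be $GL(i)$ or $SO(i)$, with Lie algebra $\fg_i$. Write $x_i\in\fg_i$ for the upper left $i\times i$ corner of $x\in\fg$, and $\chi_i:\fg_i\to\fc_i=\fg_i/\!/G_i$ for the adjoint quotient. The moment map of the system is
$$
\Phi:\fg\to\fc=\fc_1\times\dots\times\fc_n,\qquad \Phi(x)=(\chi_1(x_1),\dots,\chi_n(x_n)).
$$
Let $\D=(L_1,\dots,L_{n-1})$ be a sequence of Levi subgroups $L_i\subset G_i$, taken up to conjugacy. Let $\fz_{i,gen}$ be the set of semisimple elements of $\fg_i$ with centralizer $L_i$, and let $e^i$ be a regular nilpotent element of the Lie algebra of $L_i$. Put
\begin{gather*}
\hY=\Big\{(x,z)\in\fg\times\prod_{i<n}\fz_{i,gen}:\ \chi_i(x_i)=\chi_i(z_i)\text{ for } i<n\Big\},\\
\SD=\prod_{i<n}N_{G_i}(L_i)/L_i,\qquad \ZD=\prod_{i<n}Z_{L_i}(e^i)^0 .
\end{gather*}
Let $\mu(x,z)=x$ and $\YD=\mu(\hY)$. The varieties $\YD$ partition the whole of $\fg$. Let $\XD=\YD\cap\fg_{sreg}$ and $\hX=\mu^{-1}(\XD)$.

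Given a morphism $\pi:Y\to\fg$, we say that an algebraic action of a connected algebraic group $H$ on $Y$ \emph{integrates the Gelfand-Zeitlin fields} if $\pi$ makes every $H$-orbit a finite \'etale cover of an $A$-orbit.

\begin{thm}[Theorems \ref{thm_action} and \ref{thm_converse}]\label{thm_intro1}
Let $\fg=\fgl(n)$ or $\fso(n)$.

\noindent (1) The morphism $\mu:\hY\to\YD$ is a $\SD$-covering, and the Gelfand-Zeitlin fields integrate to an algebraic action of the connected abelian group $\ZD$ on $\hY$. The points with trivial stabilizer are exactly the points of $\hX$.

\noindent (2) Conversely, let $Y$ be a connected variety and $\pi:Y\to\fg_{sreg}$ a morphism. If an action of some connected algebraic group on $Y$ integrates the Gelfand-Zeitlin fields, then $\pi(Y)$ lies in a single stratum $\XD$, and $\pi$ factors through $\mu:\hX\to\XD$.
\end{thm}

Theorem 1.2 of \cite{CE1} is obtained from (1) by restricting to $\fgl(n)_{sreg}$, fixing the Jordan type of $x_n$ and ordering its eigenvalues (Remark \ref{rem_compare}). By (2), the strata $\XD$ cannot be enlarged and the covers cannot be made smaller, even if nonabelian groups are allowed. It also yields a necessary and sufficient condition for algebraic integrability on an arbitrary cover (Corollary \ref{cor_criterion}).

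Colarusso and Evens also prove that their covers are irreducible, and describe the components of the strongly regular part of each fibre of $\Phi$. Our other two theorems extend these statements. A point $c\in\fc$ determines the characteristic polynomials $P_1,\dots,P_n$ of $x_1,\dots,x_n$. For $\fgl(n)$ put $Q_i=P_i$. For $\fso(n)$ write $P_i(t)=Q_i(t^2)$ if $i$ is even and $P_i(t)=tQ_i(t^2)$ if $i$ is odd. Let $j_i$ be the number of distinct common roots of $Q_i$ and $Q_{i+1}$, and let $j(c)=\sum_{i<n}j_i$. Let $\KP$ be Kostant's partition function of type $A_n$:
\begin{equation}\label{eq_KP}
\sum_{m_1,\dots,m_n\ge0}\KP(m_1,\dots,m_n)\,\zeta_1^{m_1}\cdots\zeta_n^{m_n}=\prod_{1\le i\le k\le n}\frac{1}{1-\zeta_i\zeta_{i+1}\cdots\zeta_k}.
\end{equation}

\begin{thm}[Theorems \ref{thm_components} and \ref{thm_irr}, Corollary \ref{cor_degree}]\label{thm_intro2}
Let $\fg=\fgl(n)$.

\noindent (1) The varieties $\hY$ and $\YD$ are irreducible. Every covering of $\YD$ or $\XD$ on which the Gelfand-Zeitlin fields integrate algebraically has degree divisible by $|\SD|$.

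\noindent (2) Let $c\in\fc$, and let $m_i(a)$ be the multiplicity of $a$ as a root of $P_i$. Then $\Phi^{-1}(c)$ has exactly
$$\prod_{a\in\C}\KP(m_1(a),\dots,m_n(a))$$
irreducible components. Exactly $2^{j(c)}$ of them contain a dense $A$-orbit.
\end{thm}

For example, the nilfibre in $\fgl(5)$ has $357$ components, of which $16$ meet the strongly regular set.

\begin{thm}[Theorem \ref{thm_sregfibre}]\label{thm_intro3}
Let $\fg=\fso(n)$ and $c\in\fc$. The fibre $\Phi^{-1}(c)$ contains a strongly regular element if and only if no two consecutive polynomials $P_i,P_{i+1}$ are both divisible by $t^3$. In that case it contains exactly $2^{j(c)+\epsilon(c)}$ strongly regular $A$-orbits, where $\epsilon(c)$ is the number of even $i<n$ such that $t^4$ divides $P_i$.
\end{thm}

The closest earlier work on $\fso(n)$ is \cite{CE2}. There algebraic integrability is proved on each individual fibre with $j(c)=0$, the nilfibre is shown to contain no strongly regular element, and a full description of the strongly regular set is left to future work. Theorem \ref{thm_intro3} gives such a description. For $\fgl(n)$, the number $2^{j(c)}$ of strongly regular orbits is due to Colarusso \cite{Col1} and to Bielawski and Pidstrygach \cite{BP}. Equidimensionality of the fibres follows from a theorem of Ovsienko \cite{Ov}, and some components of the nilfibre are studied in \cite{Ben}. The appearance of $\KP$ is suggested by the description in \cite{BP} of regular matrices through based rational maps to a flag variety, since the central fibres of such mapping spaces are governed by the cycles of Mirkovi\'c and Vilonen \cite{MV}. We have not found the count in the literature, and we prove it by counting points over finite fields.

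Our construction of the action uses Ng\^o's group scheme of regular centralizers \cite{Ngo} in place of the Poisson geometry of \cite{CE1}. Ben-Zvi and Gunningham \cite{BG} observed that this group scheme integrates the flows of the invariant polynomials of one reductive group on any of its Hamiltonian spaces. Proposition \ref{prop_Jaction} is their observation applied along the chain $G_1\subset\dots\subset G_{n-1}$. The main work lies in the study of the fibres and in the converse.

Section \ref{sec_results} fixes notation and collects the results we quote. Section \ref{sec_strata} introduces the group scheme action, the strata and their covers. Section \ref{sec_fibres} treats the fibres of $\Phi$. Section \ref{sec_main} contains the integrability theorem, the irreducibility statements and the converse.

Varieties are reduced, quasi-projective over $\C$, and possibly reducible. Connected varieties are nonempty, and subvarieties are locally closed. A covering is a finite \'etale surjection. We write $H^0$ for the identity component of an algebraic group $H$.

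\section{Notation and results of Kostant, Wallach, Colarusso, Evens, and Ng\^o}\label{sec_results}

We realize $\fso(n)$ as the skew-symmetric matrices, and embed $\fg_i$ and $G_i$ in the upper left corner. Then
\begin{equation}\label{eq_corner}
(\Ad(g)x)_k=\Ad(g)x_k\qquad\text{for } g\in G_i,\ k\ge i.
\end{equation}
Let $\ell_i$ be the rank of $\fg_i$. We have $\dim\fg_{i+1}=\dim\fg_i+\ell_i+\ell_{i+1}$, and $d=\sum_{i<n}\ell_i=\dim\fg-\dim\fc$.

Choose free generators $f_{i,1},\dots,f_{i,\ell_i}$ of $\C[\fg_i]^{G_i}$, and let $A_i$ be their linear span. Gradients are taken with respect to the trace form. The Gelfand-Zeitlin fields are the Hamiltonian vector fields of the functions $x\mapsto f_{i,k}(x_i)$. Up to a choice of sign, the time one flow of $f\in A_i$ is
\begin{equation}\label{eq_flow}
x\mapsto\Ad(\exp\nabla f(x_i))\,x .
\end{equation}
These flows commute and define the action of $A=\prod_{i<n}A_i$, which preserves the fibres of $\Phi$ \cite{KW1,Col2}. By Kostant \cite{K}, the elements $\nabla f_{i,k}(y)$ form a basis of $\fz_{\fg_i}(y)$ when $y$ is regular. Moreover each fibre of $\chi_i$ contains exactly one regular orbit, and $\chi_i$ has a section $\kappa_i$ with values in the regular elements.

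\begin{thm}[\cite{KW1}, {\cite[Section 2]{Col2}}]\label{thm_sreg}
For $x\in\fg$ the following conditions are equivalent, and define the set $\fg_{sreg}$.

\noindent (1) $\Phi$ is a submersion at $x$.

\noindent (2) $\dim A\cdot x=d$.

\noindent (3) Every $x_i$ is regular in $\fg_i$, and $\fz_{\fg_i}(x_{i+1})=0$ for $i<n$.
\end{thm}

Colarusso and Evens \cite{CE2} showed that regularity can be omitted from (3). We need the following form of this fact.

\begin{lem}\label{lem_regular}
If $x\in\fg_{i+1}$ and $\fz_{\fg_i}(x)=0$, then $x$ is regular in $\fg_{i+1}$.
\end{lem}

\begin{proof}
Give $(G_{i+1}\cdot x)\times(G_i\cdot x_i)$ the difference of the two orbit symplectic forms. The diagonal $G_i$-orbit of $(x,x_i)$ has dimension $\dim\fg_i$. It is isotropic, because $x-x_i$ is orthogonal to $\fg_i$. Hence $2\dim\fg_i\le\dim G_{i+1}\cdot x+\dim\fg_i-\ell_i$, which says that $\dim G_{i+1}\cdot x\ge\dim\fg_{i+1}-\ell_{i+1}$.
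\end{proof}

\begin{thm}[{\cite[Lemme 2.1.1]{Ngo}}]\label{thm_ngo}
There are a smooth commutative group scheme $J_i\to\fc_i$ and a morphism $\iota_i:J_i\times_{\fc_i}\fg_i\to G_i$ with the following properties.

\noindent (1) For $y\in\fg_i$, the map $\iota_i(\cdot,y)$ is a homomorphism from the fibre $J_{i,\chi_i(y)}$ to $Z_{G_i}(y)$.

\noindent (2) $\iota_i(h,\Ad(g)y)=g\,\iota_i(h,y)\,g^{-1}$ for $g\in G_i$.

\noindent (3) Over the regular set of $\fg_i$, these homomorphisms form an isomorphism from $\chi_i^*J_i$ to the group scheme of centralizers.
\end{thm}

For $\fgl(i)$, the fibre of $J_i$ is $(\C[t]/(P_i))^\times$, and $\iota_i(h,y)=h(y)$.

\section{Regular centralizers and towers of Levi strata}\label{sec_strata}

\subsection{The action of the regular centralizers}

Let $\J=J_1\times\dots\times J_{n-1}\times\fc_n$. This is a group scheme over $\fc$ with fibres $\J_c=\prod_{i<n}J_{i,c_i}$.

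\begin{prop}\label{prop_Jaction}
The morphism $\J\times_{\fc}\fg\to\fg$ given by
\begin{equation}\label{eq_Jaction}
h\cdot x=\Ad\big(\iota_1(h_1,x_1)\,\iota_2(h_2,x_2)\cdots\iota_{n-1}(h_{n-1},x_{n-1})\big)\,x
\end{equation}
defines an action of $\J_c$ on $\Phi^{-1}(c)$ for each $c\in\fc$. For every $x\in\Phi^{-1}(c)$ we have $A\cdot x=\J_c^0\cdot x$. In particular, every $A$-orbit is a subvariety of $\fg$.
\end{prop}

\begin{proof}
Put $g_i=\iota_i(h_i,x_i)$ and $h_i\cdot x=\Ad(g_i)x$. Since $g_i$ centralizes $x_i$, Equation (\ref{eq_corner}) shows that $(h_i\cdot x)_k$ is $x_k$ for $k\le i$ and $\Ad(g_i)x_k$ for $k\ge i$. Thus we obtain an action of $J_{i,c_i}$ on $\Phi^{-1}(c)$. For $i<k$, Theorem \ref{thm_ngo} (2) gives
$$
h_k\cdot(h_i\cdot x)=\Ad(g_ig_kg_i^{-1})\Ad(g_i)x=\Ad(g_ig_k)x=h_i\cdot(h_k\cdot x).
$$
So these actions commute, and their composite is (\ref{eq_Jaction}).

For $f\in A_i$ and $c_i\in\fc_i$, define $\eta(f,c_i)\in J_{i,c_i}$ by
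$$\iota_i(\eta(f,c_i),\kappa_i(c_i))=\exp\nabla f(\kappa_i(c_i)).$$
By Theorem \ref{thm_ngo} (3), $\eta$ is well defined and holomorphic. The identity
$$\iota_i(\eta(f,\chi_i(y)),y)=\exp\nabla f(y)$$
holds for regular $y$ because both sides are equivariant. By continuity it holds for all $y\in\fg_i$. By (\ref{eq_flow}), $f$ therefore acts on $\Phi^{-1}(c)$ as $\eta(f,c_i)$. Finally, $\eta(A_i,c_i)=J_{i,c_i}^0$, since the gradients span the centralizer of $\kappa_i(c_i)$ and the exponential map of a connected abelian group is onto.
\end{proof}

\subsection{Levi strata}\label{sec_levi}

Let $L\subset G_i$ be a Levi subgroup with Lie algebra $\fl$. Let $\fz$ be the center of $\fl$, and let $\fz_{gen}\subset\fz$ be the dense open set of elements with centralizer $L$. The finite group $W^L=N_{G_i}(L)/L$ acts freely on $\fz_{gen}$, and $\chi_i$ identifies $\fz_{gen}/W^L$ with a smooth subvariety $\fc_L$ of $\fc_i$ (see \cite[Section 3.1]{CE1}). These subvarieties partition $\fc_i$ as $L$ runs over the conjugacy classes of Levi subgroups. The closure of $\fc_L$ is $\chi_i(\fz)$. Hence a point of $\overline{\fc_L}\setminus\fc_L$ lies in a stratum whose Levi subgroup has a center of strictly smaller dimension.

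Let $e\in\fl$ be regular nilpotent. For $z\in\fz_{gen}$, the element $z+e$ is regular in $\fg_i$ and has centralizer $Z_L(e)$. This group is the direct product of the center $Z(L)$ and a vector group of dimension $\ell_i-\dim\fz$.

In the orthogonal case, let $\delta(L)$ be the dimension of the common kernel of $\fz$ on $\C^i$. Then $\delta(L)\ne2$, and $L$ is a product of general linear groups and $SO(\delta(L))$. So $Z(L)$ has two components if $\delta(L)$ is even and at least $4$, and is connected otherwise. For $c_i\in\fc_L$, the first alternative means that $i$ is even and $t^4$ divides $P_i$. In the general linear case, we put $\delta(L)=0$ and $\epsilon(c)=0$. Then in both cases
\begin{equation}\label{eq_pi0}
|\J_c/\J_c^0|=2^{\epsilon(c)}.
\end{equation}

\begin{lem}\label{lem_tau}
There is a morphism $\tau_L:\fz_{gen}\times Z_L(e)\to J_i$ such that each $\tau_L(z,\cdot)$ is a group isomorphism onto $J_{i,\chi_i(z)}$. Every $w\in W^L$ has a representative $\dot w$ fixing $e$, and
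$$\tau_L(wz,\dot wk\dot w^{-1})=\tau_L(z,k).$$
\end{lem}

\begin{proof}
Define $\tau_L$ by $\iota_i(\tau_L(z,k),z+e)=k$, using Theorem \ref{thm_ngo} (3). The regular nilpotent elements of $\fl$ form one $L$-orbit, so $\dot w$ exists. Since $\Ad(\dot w)(z+e)=wz+e$, the formula follows from Theorem \ref{thm_ngo} (2).
\end{proof}

\subsection{Towers and their covers}\label{sec_towers}

For $\D=(L_1,\dots,L_{n-1})$ put
$$
\BD=\prod_{i<n}\fc_{L_i}\times\fc_n,\qquad \hB=\prod_{i<n}\fz_{i,gen}\times\fc_n .
$$
Then $\hB\to\BD$ is a $\SD$-covering of smooth irreducible varieties. We have $\YD=\Phi^{-1}(\BD)$, and the diagram
\begin{equation}\label{eq_cartesian}
\begin{array}{ccc}
\hY & \stackrel{\mu}{\to} & \YD\\
\downarrow{\scriptstyle\hat\Phi} & & \downarrow{\scriptstyle\Phi}\\
\hB & \to & \BD
\end{array}
\end{equation}
is Cartesian, where $\hat\Phi(x,z)=(z,\chi_n(x))$. Thus $\mu$ is a $\SD$-covering, and it identifies each fibre of $\hat\Phi$ with a fibre of $\Phi$.

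The function $\epsilon$ takes a constant value $\epsilon(\D)$ on $\BD$. We have
$$\ZD=\TD\times\C^{s(\D)},\qquad \TD=\prod_{i<n}Z(L_i)^0,\qquad s(\D)=d-\dim\TD,$$
and $\SD$ acts faithfully on the torus $\TD$. By Section \ref{sec_levi},
\begin{equation}\label{eq_jump}
B_{\D'}\cap\overline{\BD}\ne\emptyset\ \text{ and }\ \D'\ne\D\quad\Longrightarrow\quad s(\D')>s(\D).
\end{equation}

\section{The fibres of the moment map}\label{sec_fibres}

\subsection{Strongly regular elements}

We build a strongly regular element one row and column at a time. Case 1 of the next proof is a form of the computation made for $\fgl(n)$ in \cite{Col1,BP}. The new behavior occurs at the eigenvalue $0$ in the orthogonal case.

\begin{prop}\label{prop_step}
Let $y\in\fg_i$ be regular, let $c_i=\chi_i(y)$, and let $c_{i+1}\in\fc_{i+1}$. Put
$$
F(y,c_{i+1})=\{x\in\fg_{i+1}:\ x_i=y,\ \chi_{i+1}(x)=c_{i+1},\ \fz_{\fg_i}(x)=0\}.
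$$
If $\fg$ is orthogonal and $t^3$ divides both $P_i$ and $P_{i+1}$, this set is empty. In all other cases $Z_{G_i}(y)$ acts freely on it, with exactly $2^{j_i}$ orbits.
\end{prop}

\begin{proof}
Write
$$x=\begin{pmatrix}y&v\\-w&\alpha\end{pmatrix},$$
where $w=v^T$ and $\alpha=0$ in the orthogonal case. The stabilizer of $x$ in $G_i$ is the stabilizer of $(v,w)$ in $Z=Z_{G_i}(y)$. Taking a Schur complement gives
\begin{equation}\label{eq_schur}
\frac{\det(t-x)}{P_i(t)}=t-\alpha+w(t-y)^{-1}v .
\end{equation}
We must equate this with $P_{i+1}/P_i$. In the general linear case, equality of the polynomial parts determines $\alpha$. In the orthogonal case it is automatic, since $P_{i+1}/P_i$ is odd. It remains to equate the principal parts at the roots of $P_i$. In the orthogonal case both functions are odd, so the equations at $\lambda$ and $-\lambda$ are equivalent, and when $i$ is odd we must also prescribe the Pfaffian of $x$.

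Let $W_\lambda\subset\C^i$ be the generalized eigenspaces of $y$. The group $Z$, the data $(v,w)$ and the equations decompose as products over the roots $\lambda$ of $P_i$, or over the sets $\{\lambda,-\lambda\}$ in the orthogonal case. For the Pfaffian this is checked in Case 3. So it is enough to find, in each factor, the solutions whose stabilizer has zero Lie algebra. We call these solutions \emph{good}. We will use that $\Res_{s=\lambda}\,g(s)/(t-s)$ is the principal part at $\lambda$ of a Laurent series $g$.

\smallskip
\noindent\emph{Case 1: $\fg$ is general linear, or $\lambda\ne0$.}
Since $y$ is regular, $W_\lambda\cong R=\C[t]/(t-\lambda)^k$, with $y$ acting as $t$. Identify $W_\lambda^*$ with $R$ by the pairing $\Res_\lambda\,ab/(t-\lambda)^k$. In the orthogonal case $W_\lambda^*=W_{-\lambda}$. The data are a pair $(a,b)\in R^2$, and the factor $R^\times$ of $Z$ acts by $u(a,b)=(ua,u^{-1}b)$. The equation is
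$$ab=\rho,\qquad \rho=(t-\lambda)^kP_{i+1}/P_i\in R.$$
A pair is good if and only if $a$ or $b$ is a unit, since $(t-\lambda)^{k-1}$ kills all nonunits. Good pairs have trivial stabilizer, and each is conjugate to $(1,\rho)$ or to $(\rho,1)$. These two are conjugate exactly when $\rho$ is a unit. So there is one orbit if $P_{i+1}(\lambda)\ne0$, and there are two otherwise.

\smallskip
From now on $\fg$ is orthogonal and $\lambda=0$. Let $m$ and $m'$ be the orders of $Q_i$ and $Q_{i+1}$ at $0$. Let $v_0$ be the component of $v$ in $W_0$, and let $Z_0$ be the centralizer of $y|_{W_0}$ in $SO(W_0)$. The operator $y|_{W_0}$ is regular nilpotent. Its Jordan type is $(2m+1)$ for $i$ odd and $(2m-1,1)$ for $i$ even, and this determines it up to isometry.

Let $R_k=\C[t]/t^k$ and $\bar a(t)=a(-t)$. For odd $k$, the form $(a,b)=\Res_0\,\bar ab/t^k$ on $R_k$ is symmetric and nondegenerate, and multiplication by $t$ is skew. For any $k\ge1$, let $E_k$ be the group of exponentials of odd elements of $R_k$. Taking logarithms shows that $\{u:u\bar u=1\}=\{\pm1\}\times E_k$. An even unit has an even square root. Hence:

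\smallskip
\noindent $(*)$ If $\rho\in R_k$ is an even unit, then $\{\pm1\}\times E_k$ acts simply transitively on the nonempty set $\{a\in R_k:a\bar a=\rho\}$. The two $E_k$-orbits are distinguished by $a(0)$.

\smallskip
\noindent\emph{Case 2: $i$ is even and $m=1$.}
Here $Z_0=SO(2)$. In isotropic coordinates $v_0=(a,b)$ on $W_0$, the equation is $ab=\Res_0P_{i+1}/P_i$, and the residue vanishes exactly when $m'\ge1$. As in Case 1 with $k=1$, there is one free orbit of good solutions if $m'=0$, and there are two if $m'\ge1$.

\smallskip
\noindent\emph{Case 3: $i$ is odd.}
Here $W_0=R_{2m+1}$ and $Z_0=E_{2m+1}$. With $v_0=a$, the equation is $a\bar a=\rho$ in $R_{2m+1}$, where $\rho=t^{2m+1}P_{i+1}/P_i$ is an even power series of order $2m'$. Let $\gamma^2\ne0$ be the coefficient of $t^{2m+1}$ in $P_i$. By (\ref{eq_schur}), $\Pf(x)^2=\det x=\gamma^2a(0)^2$ identically in $v$. So $\Pf(x)=\gamma a(0)$ for a suitable sign of $\gamma$. Prescribing the Pfaffian thus prescribes $a(0)$, as a square root of $\rho(0)$.

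If $m=0$, there is one solution and $Z_0$ is trivial. If $m'=0$, there is one free orbit by $(*)$. Suppose that $m,m'\ge1$, so that $a(0)=0$. If $t^2$ divides $a$, then $a$ is killed by $t^{2m-1}\in\operatorname{Lie}Z_0$. So a good solution has the form $a=tb$, with $b$ a unit of $R_{2m}$. Then $a\bar a$ has order $2<2m+1$, and there is no good solution unless $m'=1$. For $m'=1$ the equation reads $b\bar b\equiv-\rho/t^2$ modulo $t^{2m-1}$. Both sides are even, so this is equivalent to the same congruence modulo $t^{2m}$. Reduction $E_{2m+1}\to E_{2m}$ is an isomorphism, so $(*)$ gives exactly two free orbits.

\smallskip
\noindent\emph{Case 4: $i$ is even and $m\ge2$.}
Here $W_0$ is the orthogonal sum of $R_{2m-1}$ and a line $\C\mathbf f$, with $(\mathbf f,\mathbf f)=1$ and $y\mathbf f=0$. Define
$$\Theta(a+\beta\mathbf f)=a(0)\mathbf f-\beta t^{2m-2}.$$
This operator is skew and nilpotent, and commutes with $y$. The $m$ operators $y,y^3,\dots,y^{2m-3},\Theta$ form a basis of $\operatorname{Lie}Z_0$. Hence $Z_0=\{\pm1\}\times E_{2m-1}\times\exp(\C\Theta)$. For $v_0=a+\beta\mathbf f$ the equation is
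$$a\bar a+\beta^2t^{2m-2}=\rho\quad\text{in }R_{2m-1},$$
where $\rho=t^{2m-1}P_{i+1}/P_i$ is even of order $2m'$.

If $m'\ge1$, then $a(0)=0$. Both $y^{2m-3}$ and $\Theta$ then send $v_0$ into the line $\C t^{2m-2}$, so no solution is good. If $m'=0$, then $a(0)\ne0$. The element $\exp(s\Theta)$ replaces $\beta$ by $\beta+sa(0)$, so exactly one value of $s$ makes $\beta=0$. By $(*)$, the group $\{\pm1\}\times E_{2m-1}$ is simply transitive on the solutions with $\beta=0$. So there is one free orbit.

\smallskip
Good solutions fail to exist precisely when $i$ is odd with $m\ge1$, $m'\ge2$, or $i$ is even with $m\ge2$, $m'\ge1$. This says that $t^3$ divides $P_i$ and $P_{i+1}$. Otherwise each common root of $Q_i$ and $Q_{i+1}$ gives a factor with two free orbits, and every other factor has one.
\end{proof}

Call $c\in\fc$ \emph{admissible} if $\fg=\fgl(n)$, or if $\fg=\fso(n)$ and no two consecutive $P_i$ are both divisible by $t^3$.

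\begin{thm}\label{thm_sregfibre}
The set $\Phi^{-1}(c)\cap\fg_{sreg}$ is nonempty if and only if $c$ is admissible. In that case $\J_c$ acts freely on it with $2^{j(c)}$ orbits, and it consists of $2^{j(c)+\epsilon(c)}$ orbits of $A$.
\end{thm}

\begin{proof}
Denote this set by $S_n$, and let $S_{n-1}\subset\fg_{n-1}$ be the corresponding set for $(c_1,\dots,c_{n-1})$. The set $S_1$ is a point. By Theorem \ref{thm_sreg} and Lemma \ref{lem_regular}, the map $x\mapsto x_{n-1}$ sends $S_n$ to $S_{n-1}$, and its fibre over $y$ is $F(y,c_n)$. This map is equivariant for the projection $\J_c\to\prod_{i<n-1}J_{i,c_i}$. The kernel $J_{n-1,c_{n-1}}$ acts on $F(y,c_n)$ through its isomorphism with $Z_{G_{n-1}}(y)$. The criterion for nonemptiness and the statements about $\J_c$ now follow from Proposition \ref{prop_step} by induction on $n$. By Proposition \ref{prop_Jaction} and (\ref{eq_pi0}), each free $\J_c$-orbit consists of $2^{\epsilon(c)}$ orbits of $A$.
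\end{proof}

\subsection{Extensions of matrices over a finite field}

For the rest of Section \ref{sec_fibres}, $\fg=\fgl(n)$. In this subsection, a module is a finite dimensional $\F_q[t]$-module $M$ whose characteristic polynomial $P_M$ splits over $\F_q$. Its isomorphism class is given by a partition $\lambda(a)$ for each eigenvalue $a$. Put
$$b(M)=\sum_a\sum_{k\ge1}(k-1)\lambda(a)_k .$$
Then $b(M)\ge0$, with equality if and only if $M$ is cyclic. For partitions, write $\nu\prec\lambda$ if $\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots$. For modules, write $N\prec M$ if this relation holds at every eigenvalue. Let $g(M,N)$ be the number of submodules of $M$ which are isomorphic to $N$ and have cyclic quotient.

We use two standard facts, in which the partitions are fixed and $q$ varies.

\smallskip
\noindent (H1) $|\Aut M|$ is a monic polynomial in $q$ of degree $\dim M+2b(M)$ \cite[II (1.6)]{Mac}.

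\smallskip
\noindent (H2) $g(M,N)=0$ unless $N\prec M$. If $N\prec M$, it is a monic polynomial in $q$ of degree $b(M)-b(N)$. This is Hall's theorem \cite[II (4.3)]{Mac} combined with Pieri's rule \cite[I (5.16)]{Mac}.

\begin{lem}\label{lem_count}
Let $y\in\fgl(i,\F_q)$ define the module $M$, and let $M'$ be a module of dimension $i+1$. The number of $x\in\fgl(i+1,\F_q)$ which satisfy $x_i=y$ and define a module isomorphic to $M'$ is
\begin{equation}\label{eq_count}
\sum_N g(M,N)\,|\Aut C|\cdot\frac{g(M',N)\,|\Aut N|\,|\Aut C'|\,|N|}{|\Aut M'|}.
\end{equation}
Here $N$ runs over the isomorphism classes with $N\prec M$ and $N\prec M'$, and $C$ and $C'$ are the cyclic modules with characteristic polynomials $P_M/P_N$ and $P_{M'}/P_N$. As $q\to\infty$, each summand is asymptotic to $q^{\,i+b(M)-b(M')}$.
\end{lem}

\begin{proof}
Write $V=\F_q^{i+1}=M\oplus\F_q\mathbf e$. A matrix $x$ with $x_i=y$ is given by a form $w\in M^*$, with $xv=yv+w(v)\mathbf e$ for $v\in M$, and by an arbitrary last column $x\mathbf e\in V$.

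Let $N_w$ be the largest submodule of $M$ contained in $\ker w$. The dual of $M/N_w$ is generated by $w$, so $M/N_w$ is cyclic. Conversely, if $N\subset M$ has cyclic quotient $C$, then $N_w=N$ exactly when $w$ is a generator of $C^*$. There are $|\Aut C|$ such generators. So the number of $w$ with $N_w\cong N$ is $g(M,N)|\Aut C|$.

Fix $w$, and put $N=N_w$ and $r=\dim M/N$. Then $x=y$ on $N$. If $r=0$, let $u=\mathbf e$. If $r\ge1$, the forms $w,wy,\dots,wy^{r-1}$ are a basis of $(M/N)^*$. In this case choose $u\in M$ with $w(y^ku)=0$ for $k<r-1$ and $w(y^{r-1}u)=1$. Then $x^ku=y^ku$ for $k<r$, and $x^ru=y^ru+\mathbf e$. The matrix $(w(y^{k+l}u))_{0\le k,l<r}$ is anti-triangular with ones on the antidiagonal, so it is invertible. Thus in both cases the vectors $u,xu,\dots,x^ru$ do not depend on the last column, and they give a basis of $V/N$. Moreover $x^{r+1}u$ is the sum of $x\mathbf e$ and a fixed vector. Consequently, for each monic polynomial $p$ of degree $r+1$ and each $v\in N$, exactly one last column satisfies $p(x)u=v$.

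We now count pairs consisting of a last column and a module isomorphism $\varphi:(V,x)\to M'$, as in the proof of Riedtmann's formula \cite{Ri}. Such a pair gives an injective homomorphism $\psi=\varphi|_N:N\to M'$ and an element $u'=\varphi(u)$ whose image generates $M'/\psi(N)$. Every such $(\psi,u')$ arises exactly once. Indeed, let $p$ be the characteristic polynomial of $M'/\psi(N)$. The last column is forced by $p(x)u=\psi^{-1}(pu')$. The map $\varphi$ is forced by $\varphi|_N=\psi$ and $\varphi(x^ku)=t^ku'$ for $k\le r$, and these formulas do define a module isomorphism. There are $g(M',N)|\Aut N|$ choices of $\psi$, and then $|\Aut C'||N|$ choices of $u'$. Dividing by $|\Aut M'|$ proves (\ref{eq_count}).

By (H1) and (H2), the summand for $N$ is a quotient of monic polynomials. With $k=\dim N$, its degree is
\begin{multline*}
(b(M)-b(N))+(i-k)+(b(M')-b(N))+(k+2b(N))\\
+(i+1-k)+k-(i+1+2b(M'))=i+b(M)-b(M').\qedhere
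\end{multline*}
\end{proof}

\subsection{Irreducible components of the fibres for $\fgl(n)$}

The next identity is a special case of the normalization of the Schur process of Okounkov and Reshetikhin \cite{OR}.

\begin{lem}\label{lem_chains}
The number of sequences of partitions
$$\emptyset\prec\lambda^1\succ\nu^1\prec\lambda^2\succ\cdots\succ\nu^{n-1}\prec\lambda^n\succ\emptyset$$
with $|\lambda^i|=m_i$ is $\KP(m_1,\dots,m_n)$.
\end{lem}

\begin{proof}
On formal sums of partitions, define
$$\Gamma_+(s)\nu=\sum_{\lambda\succ\nu}s^{|\lambda|-|\nu|}\lambda,\qquad \Gamma_-(s)\lambda=\sum_{\nu\prec\lambda}s^{|\lambda|-|\nu|}\nu .$$
The skew Cauchy identity \cite[I.5, Example 26]{Mac} in one variable says that $\Gamma_-(s')\Gamma_+(s)=(1-ss')^{-1}\Gamma_+(s)\Gamma_-(s')$. Moving each $\Gamma_-$ to the right, we find that the coefficient of $\emptyset$ in
$$\Gamma_-(s_n')\Gamma_+(s_n)\cdots\Gamma_-(s_1')\Gamma_+(s_1)\,\emptyset$$
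is $\prod_{i\le k}(1-s_is_k')^{-1}$. Substitute $s_i=\zeta_i\cdots\zeta_n$ and $s'_k=(\zeta_{k+1}\cdots\zeta_n)^{-1}$. A sequence then has weight $\prod_i\zeta_i^{|\lambda^i|}$, and the product becomes (\ref{eq_KP}).
\end{proof}

\begin{thm}\label{thm_components}
Let $\fg=\fgl(n)$ and $c\in\fc$. The fibre $\Phi^{-1}(c)$ has pure dimension $d$, and it has
$$K(c)=\prod_{a\in\C}\KP(m_1(a),\dots,m_n(a))$$
irreducible components. Exactly $2^{j(c)}$ of them contain a dense $A$-orbit.
\end{thm}

\begin{proof}
Choose a finitely generated subring $\Lambda\subset\C$ over which the irreducible components of $\Phi^{-1}(c)$ are defined, and which contains the roots of all the $P_i$ and the inverses of their nonzero differences. After inverting one more element, we may assume that reduction modulo any maximal ideal of $\Lambda$ preserves the decomposition into geometrically irreducible components and their dimensions. Fix a maximal ideal, and let $\F_q$ run over the finite extensions of its residue field. The $P_i$ split over $\F_q$ with the same multiplicities $m_i(a)$.

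Sort the $\F_q$-points $x$ of the fibre by the isomorphism classes of the modules $M_i$ defined by the $x_i$. There is one choice of $x_1$, and $b(M_1)=0$. Apply Lemma \ref{lem_count} for $i=1,\dots,n-1$. The number of points becomes a finite sum over the sequences of isomorphism classes
$$M_1\succ N_1\prec M_2\succ\cdots\succ N_{n-1}\prec M_n,\qquad P_{M_i}=P_i .$$
The exponents telescope, so each summand is asymptotic to $q^{\,d-b(M_n)}$. The summands of order $q^d$ are those with $M_n$ cyclic. They can be chosen independently at each eigenvalue $a$, where they are the sequences of Lemma \ref{lem_chains} with $m_i=m_i(a)$. Here $\lambda^n\succ\emptyset$ expresses that $M_n$ is cyclic, and $\emptyset\prec\lambda^1$ holds because $m_1(a)\le1$.

So the number of points is asymptotic to $K(c)q^d$, where $K(c)\ge1$. By the Lang-Weil estimate \cite{LW}, the fibre has dimension $d$ and has exactly $K(c)$ components of that dimension. It has no smaller components, because it is defined by $\dim\fg-d$ equations.

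By Theorem \ref{thm_sreg}, an $A$-orbit is dense in a component if and only if it is strongly regular. Orbits are locally closed, so a component contains at most one dense orbit. The last statement now follows from Theorem \ref{thm_sregfibre}.
\end{proof}

\begin{rem}
For the nilfibre, $K(0)=\KP(1,2,\dots,n)$ is the number of $n\times n$ Tesler matrices. Its values for $n=1,\dots,5$ are $1,2,7,40,357$, while $2^{j(0)}=2^{n-1}$. The dimension statement for the nilfibre is Ovsienko's theorem \cite{Ov}, which was not used in the proof.
\end{rem}

\section{Algebraic integrability and minimality of the covers}\label{sec_main}

In this section $\fg$ is again $\fgl(n)$ or $\fso(n)$.

\subsection{The integration of the Gelfand-Zeitlin fields on $\hY$}

We use the notion of integration defined in the introduction. Suppose that $\pi:Y\to X$ is a covering of an $A$-stable subvariety $X$. The vector fields lift to $Y$, and so does the action of the simply connected group $A$. The lifted orbits are the connected components of the preimages of the $A$-orbits. So in this situation, $H$ integrates the Gelfand-Zeitlin fields exactly when its orbits are the orbits of the lifted flows. This is the sense in which the actions of \cite{KW2,CE1} integrate the fields.

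For $z\in\prod_{i<n}\fz_{i,gen}$ and $k\in\ZD$, put $\tau(z,k)=(\tau_{L_i}(z_i,k_i))_{i<n}$.

\begin{thm}\label{thm_action}
The formula
\begin{equation}\label{eq_ZDaction}
k\cdot(x,z)=(\tau(z,k)\cdot x,\ z)
\end{equation}
defines an algebraic action of $\ZD$ on the $\SD$-cover $\hY$ of $\YD$, and this action preserves the fibres of $\hat\Phi$. The morphism $\mu$ maps each orbit isomorphically onto an $A$-orbit. The stabilizer of a point of $\hX$ is trivial, and every other stabilizer has positive dimension.
\end{thm}

\begin{proof}
By Proposition \ref{prop_Jaction} and Lemma \ref{lem_tau}, (\ref{eq_ZDaction}) is a morphism $\ZD\times\hY\to\hY$ over $\hB$. Identify a fibre of $\hat\Phi$ with $\Phi^{-1}(c)$ by $\mu$, and identify $\ZD$ with $\J_c^0$ by $\tau(z,\cdot)$. Then (\ref{eq_ZDaction}) becomes the action of $\J_c^0$ on $\Phi^{-1}(c)$, whose orbits are the $A$-orbits by Proposition \ref{prop_Jaction}. This action is free on the strongly regular elements by Theorem \ref{thm_sregfibre}. By Theorem \ref{thm_sreg}, the other orbits have dimension less than $d=\dim\ZD$.
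\end{proof}

\begin{rem}\label{rem_compare}
Let $\fg=\fgl(n)$, and choose one more Levi subgroup $L_n\subset G_n$. The corresponding stratum of \cite{CE1} is $\XD\cap\chi_n^{-1}(\fc_{L_n})$. Its cover in \cite{CE1} is $\hX\times_{\fc_n}\fz_{n,gen}$, which has degree $|\SD|\,|W^{L_n}|$. If $x_i=\Ad(g_i)(z_i+e^i)$, then $\iota_i(\tau_{L_i}(z_i,k_i),x_i)=g_ik_ig_i^{-1}$. So (\ref{eq_ZDaction}) pulls back to the action constructed in \cite[Section 5.4]{CE1}.
\end{rem}

\subsection{Generic fibres and irreducibility}

\begin{thm}\label{thm_irr}
(1) The variety $\XD$ is empty if and only if $\delta(L_i)\ge3$ and $\delta(L_{i+1})\ge3$ for some $i\le n-2$. Otherwise $\hX$ and $\XD$ are smooth of pure dimension $d+\dim\BD$, and have at most $2^{\epsilon(\D)}$ connected components. In particular they are then irreducible if $\epsilon(\D)=0$.

\noindent (2) If $\fg=\fgl(n)$, then $\hY$ and $\YD$ are irreducible, and contain $\hX$ and $\XD$ as dense open subsets.
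\end{thm}

\begin{proof}
If $\delta(L_i)\ge3$ and $\delta(L_{i+1})\ge3$, no point of $\BD$ is admissible. So $\XD$ is empty by Theorem \ref{thm_sregfibre}. Suppose that there is no such $i$. For a general point of $\hB$, the polynomials $Q_i$ and $Q_{i+1}$ have no common nonzero root. Also $Q_n(0)\ne0$, and for $i<n$ we have $Q_i(0)\ne0$ unless $\delta(L_i)\ge3$. Hence the open set $\hat B_{gen}\subset\hB$ on which $j=0$ is dense. Its points are admissible.

By Theorem \ref{thm_sreg} and (\ref{eq_cartesian}), $\hat\Phi:\hX\to\hB$ is smooth of relative dimension $d$. This gives the smoothness and the dimension. It also shows that every component of $\hX$ has open image, so some fibre over $\hat B_{gen}$ meets all the components. By Theorem \ref{thm_sregfibre}, that fibre is a union of $2^{\epsilon(\D)}$ connected sets. This proves (1) for $\hX$, and hence for $\XD$.

Let $\fg=\fgl(n)$. By Theorem \ref{thm_components}, $\Phi$ is a morphism of smooth varieties whose fibres all have dimension $\dim\fg-\dim\fc$, so it is flat. Hence $\hat\Phi:\hY\to\hB$ is open. If $j(c)=0$, no two consecutive $m_i(a)$ are nonzero, so $K(c)=1$. The fibres over $\hat B_{gen}$ are therefore irreducible. The images of two nonempty open subsets of $\hY$ have a common point in $\hat B_{gen}$, and the two subsets meet in the fibre over that point. So $\hY$ is irreducible, and the rest of (2) follows from this and (1).
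\end{proof}

\begin{rem}
For $\fso(n)$ we do not determine the exact number of components of $\hX$ when $\epsilon(\D)>0$, nor the components of $\Phi^{-1}(c)$ which miss $\fg_{sreg}$. Neither is needed below.
\end{rem}

\subsection{The converse}

\begin{thm}\label{thm_converse}
Let $Y$ be a connected variety and $\pi:Y\to\fg_{sreg}$ a morphism. Suppose that an action of a connected algebraic group $H$ on $Y$ integrates the Gelfand-Zeitlin fields. Then $\pi(Y)\subset\XD$ for a single $\D$, and there is a morphism $\hat\pi:Y\to\hX$ with $\mu\circ\hat\pi=\pi$.
\end{thm}

\begin{proof}
Let $U\subset H$ be generated by the closed subgroups isomorphic to the additive group $\C$. It is closed, connected and normal. By Chevalley's structure theorem, $H/U$ is semiabelian, that is, an extension of an abelian variety by a torus. We claim that
\begin{equation}\label{eq_Udim}
\dim U\cdot y=s(\D)\qquad\text{whenever }\pi(y)\in\XD .
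\end{equation}
By Theorem \ref{thm_action}, $A\cdot\pi(y)\cong\TD\times\C^{s(\D)}$. Its connected covering $H\cdot y$ is therefore isomorphic as a variety to $T'\times\C^{s(\D)}$, with $T'$ a torus. Let $S$ be the fibre through $y$ of the projection to $T'$. Every morphism from $\C$ to a semiabelian variety is constant. So each additive subgroup preserves the fibres of this projection, and $U\cdot y\subset S$. For the same reason, the map from $H\cdot y$ to the semiabelian variety $H/UH_y$ is constant on $S$. The fibres of this map are the $U$-orbits, so $S\subset U\cdot y$. This proves (\ref{eq_Udim}).

Let $Y_0$ be an irreducible component of $Y$, and choose $\D$ so that $Y_0\cap\pi^{-1}(\XD)$ is dense in $Y_0$. The set where $\dim U\cdot y>s(\D)$ is open in $Y$. By (\ref{eq_Udim}) it misses a dense subset of $Y_0$, so it misses $Y_0$. On the other hand $\Phi(\pi(Y_0))\subset\overline{\BD}$. By (\ref{eq_jump}) and (\ref{eq_Udim}), it follows that $\pi(Y_0)\subset\XD$. Since $Y$ is connected, the same $\D$ serves for all its components.

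Now consider the $\SD$-covering
$$Y'=\{(y,z):\ y\in Y,\ (\pi(y),z)\in\hX\}$$
of $Y$, and let $\pi'(y,z)=(\pi(y),z)$. Since $\Phi\circ\pi$ is $H$-invariant, $H$ acts on $Y'$ by $h(y,z)=(hy,z)$. By Theorem \ref{thm_action}, for $h\in H$ and $y'\in Y'$ there is a unique $\beta(h,y')\in\ZD$ with
$$\pi'(hy')=\beta(h,y')\cdot\pi'(y').$$
Each map $\beta(\cdot,y'):H\to\ZD$ is onto, because $\pi$ maps $H$-orbits onto $A$-orbits.

The map $\beta$ is a morphism. Indeed,
$$\ZD\times\hX\to\hX\times_{\hB}\hX,\qquad (k,p)\mapsto(k\cdot p,p)$$
is an injective morphism between smooth complex varieties of the same pure dimension. By Zariski's main theorem it is an open embedding, and $\beta$ is obtained by composing with its inverse.

Let $\beta_T:H\times Y'\to\TD$ be the torus component of $\beta$. By a theorem of Rosenlicht \cite{Ro}, an invertible regular function on a product of two irreducible varieties is a product of invertible functions on the factors. Since $\beta_T(1,y')=1$, it follows that $\beta_T(h,y')$ is independent of $y'$ on each irreducible component of $Y'$. It is thus independent of $y'$ on each connected component. On the other hand, for $\sigma\in\SD$, Lemma \ref{lem_tau} gives $\beta(h,\sigma y')=\dot\sigma\beta(h,y')\dot\sigma^{-1}$. Hence
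$$\beta_T(h,\sigma y')=\sigma(\beta_T(h,y')).$$

Let $Y''$ be a connected component of $Y'$, and suppose that $\sigma Y''=Y''$. Then for $y'\in Y''$, the element $\sigma$ fixes every point of $\beta_T(H,y')=\TD$, so $\sigma=1$. But $Y''\to Y$ is a Galois covering whose group is the stabilizer of $Y''$ in $\SD$. It is therefore an isomorphism, and its inverse followed by $\pi'$ is the required $\hat\pi$.
\end{proof}

\begin{cor}\label{cor_criterion}
Let $X\subset\fg_{sreg}$ be an $A$-stable subvariety, and let $\pi:Y\to X$ be a covering with $Y$ connected. The Gelfand-Zeitlin fields integrate to an action of a connected algebraic group on $Y$ if and only if $X\subset\XD$ for some $\D$ and $\pi$ factors through $\hX$. The group can then be taken to be $\ZD$.
\end{cor}

\begin{proof}
Necessity is Theorem \ref{thm_converse}. Conversely, a lift $\hat\pi$ is a covering of a connected component $X'$ of $\mu^{-1}(X)$, and $X'$ is stable under $\ZD$. Let $N=(\deg\hat\pi)!$. The $N$th power of every element of $\pi_1(X')$ lies in the image of $\pi_1(Y)$. So the map
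$$\ZD\times Y\to X',\qquad (k,y)\mapsto k^N\cdot\hat\pi(y)$$
has a unique continuous lift $\ZD\times Y\to Y$ which is the identity on $\{1\}\times Y$. The graph of the lift is a connected component of the pulled back covering of $\ZD\times Y$, so the lift is a morphism. By uniqueness of lifts it is an action. Each of its orbits maps equivariantly, with finite fibres, onto a $\ZD$-orbit in $X'$. So each orbit is a covering of an $A$-orbit.
\end{proof}

\begin{cor}\label{cor_degree}
Let $\fg=\fgl(n)$. Let $X$ be $\YD$, or $\XD$, or one of the strata $\XD\cap\chi_n^{-1}(\fc_{L_n})$ of \cite{CE1}. Every covering of $X$ on which the Gelfand-Zeitlin fields integrate algebraically has degree divisible by $|\SD|$, and the degree $|\SD|$ occurs. In particular, the fields integrate algebraically on $X$ itself if and only if, for each $i\le n-1$, the blocks of $L_i$ have pairwise distinct sizes.
\end{cor}

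\begin{proof}
By Theorem \ref{thm_action}, the fields integrate on the covering $\mu^{-1}(X)$, which has degree $|\SD|$. To prove divisibility, we may replace $\YD$ by its $A$-stable open subset $\XD$. The variety $\mu^{-1}(X)$ is then connected. For $X=\XD$ this is Theorem \ref{thm_irr}. In the remaining case, $\mu^{-1}(X)$ is the image of the cover in Remark \ref{rem_compare}, which is connected by \cite[Theorem 1.1]{CE1}. Each connected component of the given covering is stable under the connected group that acts. By Theorem \ref{thm_converse} it is a covering of $\mu^{-1}(X)$, so its degree over $X$ is a multiple of $|\SD|$. Finally, $W^{L_i}$ is the group of permutations of the blocks of $L_i$ that preserve their sizes.
\end{proof}

\end{document}
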